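\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{^{\mathrm{op}}}
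\newcommand{\LO}{\mathrm{LO}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ball}{ball}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\vNalg}{vNalg}

\begin{document}
\begin{center}
{\Large\bf Borel fields of automorphism groups\\[1ex] and of bounded operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Vaes and Wouters proved that the automorphism groups of a Borel field $(M^x)_{x\in X}$ of von Neumann algebras always form a measured field, but not always a Borel field. We prove that they form a Borel field exactly when isomorphism with $M^x$ is a Borel condition, and that otherwise no Borel field of Polish groups at all has fibers isomorphic to the groups $\Aut M^x$. The latter happens for one field of full II$_1$ factors and for its tensor product with every separable factor. We also settle two related questions from their work. Their criterion for being a measured field holds without the axiom of analytic determinacy. And the contractions between two Borel fields of Banach spaces need not form a Borel field: for a fixed reflexive domain, they always do so if and only if the domain has the approximation property.
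\end{abstract}

\section{Introduction}

When a statement about factors is extended to general von Neumann algebras by direct integration, one usually has to choose automorphisms, unitaries or linear maps as a measurable function of a parameter. A general framework for such choices was developed by Vaes and Wouters in \cite{VW24}. A family of Polish spaces with a Borel metric on its total space is a \emph{Borel field} if it has a dense sequence of Borel sections. It is a \emph{measured field} if such sections exist outside a null set.

Let $M=(M^x)_{x\in X}$ be a Borel field of separable von Neumann algebras, where separable always refers to the predual. By \cite[Proposition 9.1]{VW24}, the family $\Aut M=(\Aut M^x)_{x\in X}$ carries a canonical standard Borel structure and is a measured field of Polish groups, but there is a field of direct sums of two II$_1$ factors for which it is not a Borel field. This does not tell us for which $M$ the failure occurs, or whether a different Borel structure could repair it.

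Our main result, Theorem \ref{thm.main}, answers both questions for arbitrary $M$. \emph{The canonical field $\Aut M$ is Borel if and only if there is any Borel field of Polish groups $(G_x)_{x\in X}$ with $G_x\cong\Aut M^x$ for all $x$, if and only if $\{(x,y)\mid M^x\cong N^y\}$ is a Borel set for every Borel field $N$.} No measurability is required of the isomorphisms $G_x\cong\Aut M^x$.

The description in terms of the isomorphism relation is an application of the theorem of Becker and Kechris on stabilizers \cite[Theorem 7.1.2]{BK96}. The main work is to pass from an abstract field $G$ to the canonical one. For this, we prove in Section \ref{sec.rigidity} that a sufficiently large closed subgroup of the automorphism group of a von Neumann algebra cannot be isomorphic to the whole group, unless it is the whole group. This is in the spirit of Dye's theorem on unitary groups \cite{Dye55}. One step uses matrix units to analyze a Lie isomorphism, in the tradition of \cite{Mar63,Mie71}.

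In Section \ref{sec.factors}, we deduce that \emph{there is a Borel field of full II$_1$ factors $M^x$ such that, whatever the separable factor $P$, the groups $\Aut(M^x\ovt P)$ are not the fibers of any Borel field of Polish groups}. Isomorphism was shown not to be Borel for II$_1$ factors in \cite{ST09}, and for types II$_\infty$ and III$_\lambda$ in \cite{ET11}, by tensoring with injective factors. To treat arbitrary $P$, we combine a countability theorem of \cite{IM19} with an argument about well orders.

Our proofs use a general structure theorem, established in Section \ref{sec.bundles}: every family of Polish spaces with a Borel metric is a closed Borel subfamily of a Borel field. In particular, \emph{every such family is a measured field}. This last statement was proved in \cite[Proposition 2.5]{VW24} under the axiom of $\Sigma^1_1$-determinacy. Our proof is in ZFC.

In Section \ref{sec.banach}, we turn to the field $\ball B(V,W)$ of contractions between two Borel fields of separable Banach spaces. By \cite[Proposition 7.1]{VW24}, it is a Borel field when all $W_x$ are reflexive, and when for each $x$, one of $V_x$, $W_x$ has the metric approximation property. Vaes and Wouters expected a counterexample in general and left this open. We give counterexamples, in which either one of the two fields may be taken constant. We also determine all Banach spaces $V$ for which $\ball B(V,W)$ is a Borel field for every $W$. \emph{If $V$ has no complemented copy of $\ell^1$, the metric approximation property is both necessary and sufficient.}

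Throughout, we use the terminology and the canonical Borel structures of \cite{VW24}.

\section{Borel bundles of Polish spaces are measured fields}\label{sec.bundles}

\begin{definition}
A \emph{Borel bundle} over a standard Borel space $X$ is a family $V=(V_x)_{x\in X}$ of nonempty Polish spaces, with a standard Borel structure on their disjoint union, such that the projection $\pi:V\to X$ is Borel and there is a Borel function $d$ on $V\times_\pi V=\{(v,w)\mid\pi(v)=\pi(w)\}$ that restricts to a compatible complete metric on each $V_x$.
\end{definition}

A Borel field is thus a Borel bundle with a dense sequence of Borel sections. Replacing $d$ by $\min\{d,1\}$, we assume in this section that $d\leq1$. In contrast with \cite[Proposition 3.2]{VW24} and the bundles of \cite{Che22}, we do not assume that there is a countable fiberwise basis of Borel sets.

\begin{theorem}\label{thm.bundle}
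For every Borel bundle $(V,d)$ over $X$, there are a Borel field of Polish spaces $V'$ over $X$, with a compatible Borel metric, and a Borel map $V\to V'$ that sends each $V_x$ isometrically onto a closed subset of $V'_x$.

In particular, $V$ is a measured field for every $\sigma$-finite measure on $X$.
\end{theorem}

We use the graph $G_0$ on $2^\N$ from \cite[Section 6]{KST99}. Its connected components are the classes of eventual equality, and every nonmeager Borel set contains an edge. By \cite[Theorem 6.3]{KST99}, an analytic graph on a Polish space either has a Borel coloring with countably many colors, or receives a continuous homomorphism from $G_0$. The following argument is modeled on Miller's proof of Silver's theorem, see \cite{Mil12}.

\begin{lemma}\label{lem.cover}
For every $\eps>0$, a Borel bundle $V$ is the union of countably many Borel sets whose fibers have diameter at most $\eps$.
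\end{lemma}
\begin{proof}
Join $v$ and $w$ by an edge when $\pi(v)=\pi(w)$ and $d(v,w)>\eps$. If the lemma fails, there is a Borel homomorphism $f:2^\N\to V$ from $G_0$ to this graph. The map $\pi\circ f$ is invariant under eventual equality, so it takes a constant value $x$ on a comeager set. Cover $V_x$ by countably many balls of radius $\eps/2$. These are Borel subsets of $V$, and one of them has a nonmeager inverse image. That ball contains an edge, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.bundle}]
By Lemma \ref{lem.cover}, choose Borel sets $A_i\subset V$ and numbers $r_i>0$, $i\in\N$, such that the fibers $A_{i,x}$ have diameter at most $r_i$ and every $v\in V$ belongs to sets $A_i$ with arbitrarily small $r_i$.

We construct Borel functions $\ell_{ij}=\ell_{ji}:X\to\Q_{>0}$, $i\neq j$, viewed as edge lengths of the complete graph on $\N$. We require that for all $x\in X$, $i\neq j$, $a\in A_{i,x}$ and $b\in A_{j,x}$,
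\begin{equation}\label{eq.lengths}
\begin{split}
&\ell_{ij}(x)\leq d(a,b)+2r_i+2r_j\;,\\
&\text{every simple path from $i$ to $j$ has length at least $d(a,b)$.}
\end{split}
\end{equation}
Assume that this has been done for the graph on the vertices $i<m$. For each tuple $q=(q_i)_{i<m}$ of positive rationals, let $X_q$ be the set of $x$ for which the choice $\ell_{im}(x)=q_i$ gives \eqref{eq.lengths} on the vertices $i\leq m$. Each $X_q$ is coanalytic.

We claim that the $X_q$ cover $X$. Fix $x$. If $A_{i,x}$ or $A_{m,x}$ is empty, put $q_i=1$. Otherwise, the values of $d$ on $A_{i,x}\times A_{m,x}$ lie in an interval of length $r_i+r_m$. Then choose $q_i$ above their supremum and below their infimum plus $2r_i+2r_m$. To check the condition on paths, note that an edge of length $1$ is harmless because $d\leq1$. For a path starting at $m$, the condition follows from the triangle inequality and the induction hypothesis. A path passing through $m$ either has an edge of length $1$, or can be split at a point of $A_{m,x}$. This proves the claim. By Novikov's separation theorem \cite[Theorem 28.5]{Kec95}, there are Borel subsets of the $X_q$ that partition $X$. They define the functions $\ell_{im}$.

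Let $\rho_x$ be the resulting path pseudometric on $\N$. Then
\begin{equation}\label{eq.rho}
|\rho_x(i,j)-d(a,b)|\leq2r_i+2r_j\quad\text{for all $i,j\in\N$, $a\in A_{i,x}$, $b\in A_{j,x}$.}
\end{equation}
By \cite[Proposition 6.2]{VW24}, the separation-completions $V'_x$ of $(\N,\rho_x)$ form a Borel field. Let $i_n(v)$ be the least $i$ with $v\in A_i$ and $r_i\leq1/n$. By \eqref{eq.rho}, the sequence $i_n(v)$ converges in $V'_{\pi(v)}$, and the limit defines a fiberwise isometric map $V\to V'$. This map is Borel by \cite[Lemma 2.3]{VW24}. It is injective, so its range is Borel, and the fibers of the range are closed because $V_x$ is complete. The last statement now follows from \cite[Proposition 3.2]{VW24}.
\end{proof}

We will use Theorem \ref{thm.bundle} through the following criterion.

\begin{lemma}\label{lem.analytic}
Let $V$ be a Borel bundle over $X$. Assume that there is an analytic set $D\subset X\times V^\N$ such that each $D_x$ is nonempty and consists of dense sequences in $V_x$. Then $V$ is a Borel field.
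\end{lemma}
\begin{proof}
Take $V\subset V'$ as in Theorem \ref{thm.bundle} and let $\varphi$ be a Borel section of $V'$. For every $(x,(v_n))\in D$, we have $d(\varphi(x),V_x)=\inf_n d(\varphi(x),v_n)$. So for each $r$, the set $\{x\mid d(\varphi(x),V_x)<r\}$ and its complement are both analytic. By Souslin's theorem, $x\mapsto d(\varphi(x),V_x)$ is Borel. Now apply \cite[Proposition 3.1]{VW24}.
\end{proof}

\section{A rigidity property of automorphism groups}\label{sec.rigidity}

In this section, $M$ is a single separable von Neumann algebra with center $\cZ$. For $1\leq n<\infty$, let $Mz_n$ be its type I$_n$ summand, and put $z_0=1-\sum_{n\geq1}z_n$. Then $\Aut M=\prod_{n\geq0}\Aut(Mz_n)$. We denote by $\Aut_0M$ the closed subgroup generated by the inner automorphisms and the groups $\Aut(Mz_n)$, $n\geq1$. As we will see in Section \ref{sec.main}, this subgroup always depends on $M$ in a Borel way.

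\begin{theorem}\label{thm.rigidity}
Let $K$ be a closed subgroup with $\Aut_0M\subset K\subset\Aut M$. If $K$ is isomorphic to $\Aut M$ as a topological group, then $K=\Aut M$.
\end{theorem}

We first show that centralizers can force a circle action to be norm continuous.

\begin{lemma}\label{lem.circle}
Let $K\subset\Aut M$ be a subgroup containing $\Aut_0M$ and let $\gamma:\T\to K$ be a continuous homomorphism. Assume that for all $\zeta\neq\pm1$, every element of $K$ that commutes with $\gamma_\zeta$ commutes with $\gamma(\T)$. Then the spectral subspace
\[
M(k)=\{a\in M\mid\gamma_\lambda(a)=\lambda^ka\text{ for all }\lambda\in\T\}
\]
is zero whenever $|k|\geq3$.
\end{lemma}
\begin{proof}
Let $|k|\geq3$ and $\zeta=\exp(2\pi i/k)$. If $a=a^*$ is fixed by $\gamma_\zeta$, the automorphisms $\Ad e^{ita}$ commute with $\gamma_\zeta$, hence with every $\gamma_\lambda$. Differentiating in $t$ gives $\gamma_\lambda(a)-a\in\cZ$. By linearity, this holds for all $a$ fixed by $\gamma_\zeta$. So $M(k)\subset\cZ$ for all $|k|\geq3$.

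Assume that $M(k)\neq\{0\}$ for such a $k$. By polar decomposition, $M(k)$ contains a nonzero central partial isometry $v$. Put $e=v^*v$. If $a\in M(l)$, then $v^ja\in M(jk+l)\subset\cZ$ for large $j$, so that $ea\in\cZ$. Since the spectral subspaces are weakly total, $Me$ is abelian and $e\leq z_1$.

Choose a prime $n>|k|$. Put $\eta=\exp(2\pi i/n)$ and take $\lambda\in\T$ with $\lambda^{nk}=-1$. Let $f\in Me$ be the spectral projection of the unitary $v^n\in Me$ for the set $\{\exp(it)\mid0\leq t<\pi\}$. Then $\gamma_\eta(f)=f$ and $\gamma_\lambda(f)=e-f$. Let $g\in\Aut(Mz_1)\subset K$ be equal to $\gamma_\eta$ on $Mf$ and to the identity on $M(1-f)$. Then $g$ commutes with $\gamma_\eta$, while
\[
g\gamma_\lambda(v)=\lambda^k(\eta^kf+e-f)v\neq\lambda^k(f+\eta^k(e-f))v=\gamma_\lambda g(v)\;.
\]
This contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rigidity}]
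Let $\theta:\Aut M\to K$ be an isomorphism of topological groups. Write $L=Mz_0$. Since $K$ contains $\Aut(M(1-z_0))$, we may assume that $L\neq\{0\}$, and it suffices to prove that every automorphism of $L$ is the restriction of an element of $K$.

By the Kadison--Sakai theorem, $a\mapsto\ad a$ identifies the Lie $*$-algebra $\fg=M/\cZ$ with the space of bounded derivations of $M$. We give $\fg$ the norm of that space.

\medskip\noindent
{\bf Step 1.} \emph{There is a Lie $*$-automorphism $\Phi$ of $\fg$, bounded and with bounded inverse, such that}
\begin{equation}\label{eq.Phi}
\theta(\exp\ad a)=\exp\ad\Phi(a)\quad\text{for all $a\in\fg$ with $a^*=-a$.}
\end{equation}

For a projection $p\in M$, put $\gamma^p_\lambda=\Ad(\lambda p+1-p)$. When $\zeta\neq\pm1$, the numbers $\zeta^{-1},1,\zeta$ are distinct, so the eigenspaces of $\gamma^p_\zeta$ are the spectral subspaces of $\gamma^p$. Hence $\gamma^p$ satisfies the hypothesis of Lemma \ref{lem.circle}, both in $\Aut M$ and in $K$. The lemma therefore applies to $\theta\circ\gamma^p$ and to $\theta^{-1}\circ\gamma^p$.

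The projections onto spectral subspaces are contractive. So $\theta(\Ad e^{itp})=\exp(t\delta_p)$ for a $*$-derivation $\delta_p$ with $\|\delta_p\|\leq\sum_{|k|\leq2}|k|=6$. Every $h\in M$ with $0\leq h\leq1$ can be written as $\sum_{n\geq1}2^{-n}p_n$ with commuting projections $p_n$. The $\delta_{p_n}$ commute, and by continuity,
\[
\theta(\Ad e^{ith})=\exp\Bigl(t\sum_{n\geq1}2^{-n}\delta_{p_n}\Bigr)\;.
\]
The same holds for $\theta^{-1}$. So $\theta$ permutes the norm continuous one-parameter groups of automorphisms, and induces a homogeneous bijection $\Phi$ of $\{a\in\fg\mid a^*=-a\}$ satisfying \eqref{eq.Phi}. The Lie--Trotter product and commutator formulas converge in norm, hence in $\Aut M$. Therefore $\Phi$ preserves sums and brackets. Its complexification is the required map, and the bound $6$ shows that $\Phi$ and $\Phi^{-1}$ are bounded.

\medskip\noindent
{\bf Step 2.} \emph{There are central projections $w,z\in L$, a $*$-isomorphism $J_1:Lw\to Lz$ and a $*$-anti-isomorphism $J_2:L(z_0-w)\to L(z_0-z)$ such that $\Psi=J_1\oplus(-J_2)$ satisfies $\Phi(a+\cZ)=\Psi(a)+\cZ$ for all $a\in L$.}

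Since $L$ has no finite type I summand, we can write $L=M_3(\C)\ot N$, with matrix units $e_{ij}$. Let $\fs=\mathfrak{sl}_3(\C)\ot1$ and let $\fh\subset\fs$ be the diagonal subalgebra. Under $\ad\fh$, the space $\fg$ is the direct sum of a zero weight space and the six root spaces $e_{ij}\ot N$, $i\neq j$.

Central extensions of $\mathfrak{sl}_3(\C)$ split uniquely, by Whitehead's lemmas. So $\Phi|_\fs$ has a unique lift to a Lie homomorphism $\rho:\fs\to M$, which preserves adjoints by uniqueness. It integrates to a norm continuous unitary representation of $\mathrm{SU}(3)$ in $M$. This representation generates a finite dimensional algebra $\bigoplus_\sigma B(H_\sigma)\subset M$, where $\sigma$ runs over the irreducible representations that occur. Denote the isotypic projections by $e_\sigma$.

The space $M$ is the direct sum of its weight spaces under $\ad\rho(\fh)$, and $\cZ$ has weight zero. Because $\Phi$ is an automorphism, every nonzero weight of $M$ is a root. On the other hand, if $e_\sigma Me_\tau\neq\{0\}$, every difference of a weight of $\sigma$ and a weight of $\tau$ is a weight of $M$.

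Take first $\sigma=\tau$, with highest weight $(m,n)$. The difference between this weight and its reflection in the highest root is $m+n$ times that root. So $m+n\leq1$, and $\sigma$ is the trivial representation, the standard one or its dual. The weights of these three representations lie in distinct cosets of the root lattice. Hence $e_\sigma Me_\tau=\{0\}$ for $\sigma\neq\tau$, and all $e_\sigma$ are central in $M$.

Let $z$ and $z'$ be the isotypic projections of the standard representation and its dual. Consider the Lie $*$-isomorphism
\[
\kappa:M(z+z')\to L_1:=Mz\oplus(Mz')\op:\kappa(a)=az\oplus(-az')\op\;.
\]
Then $\kappa\circ\rho$ extends to a unital $*$-homomorphism $M_3(\C)\to L_1$, which we use to write $L_1=M_3(\C)\ot N_1$. Since $\Phi$ maps root spaces onto root spaces, there are unital linear bijections $\psi_{ij}:N\to N_1$, $i\neq j$, with
\[
\Phi(e_{ij}\ot a+\cZ)=\kappa^{-1}(e_{ij}\ot\psi_{ij}(a))+\cZ\;.
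\]
For distinct $i,j,k$, the relation $[e_{ij}\ot a,e_{jk}\ot b]=e_{ik}\ot ab$ gives $\psi_{ik}(ab)=\psi_{ij}(a)\psi_{jk}(b)$. So all $\psi_{ij}$ are equal to one multiplicative map $\psi$, which is a $*$-isomorphism because $\Phi$ preserves adjoints.

Put $\Psi=\kappa^{-1}\circ(\id\ot\psi):L\to M(z+z')$. Then $\Psi$ induces $\Phi$ on the Lie algebra generated by the root spaces. This Lie algebra contains the elements $e_{ii}\ot ab-e_{jj}\ot ba$, $i\neq j$, and thus all commutators of $L$. By Dixmier's approximation theorem, the commutators and the center span a norm dense subspace of $L$. So $\Psi$ induces $\Phi$ on all of $L$.

The algebra $M(z+z')$ has no finite type I summand, because $L_1\cong L$. Hence $z+z'\leq z_0$, and $\Phi$ maps $L/\cZ z_0$ into itself. The same argument applies to $\Phi^{-1}$, so $\Phi$ maps $L/\cZ z_0$ onto itself. Then $M(z_0-z-z')$ is abelian, and therefore zero. So $\Psi$ has the stated form.

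\medskip\noindent
{\bf Step 3.} \emph{We have $z=w$, and this projection is fixed by $\Aut L$.}

Conjugating \eqref{eq.Phi}, we get $\theta(\al)\circ\Phi=\Phi\circ\al$ on $\fg$ for all $\al\in\Aut M$. Take $\al\in\Aut L\subset\Aut M$ and put $\be=\theta(\al)|_L$. The Lie automorphisms $\be\Psi$ and $\Psi\al$ of $L$ agree modulo the center, so that
\begin{equation}\label{eq.commutators}
\be\Psi=\Psi\al\quad\text{on the linear span of the commutators of $L$.}
\end{equation}
Restricting to $\fs$ and comparing the isotypic projections of the standard representation, we find $\be(z)=z$. Applying \eqref{eq.commutators} to $e_{ij}w$, $i\neq j$, we then get $\al(e_{ij}w)\in Lw$, so that $\al(w)\leq w$. Since $\al$ is arbitrary, $w$ is fixed by $\Aut L$.

Consequently, $A=Lw$ and $B=L(z_0-w)$ have no isomorphic nonzero direct summands, as two such summands could be interchanged. Since $Lz\cong A$, it follows that $z\leq w$. Put $C=L(w-z)$. The map $J_2$ gives $B\op\cong C\oplus B$, and hence
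\[
B\cong C\op\oplus B\op\cong C\op\oplus C\oplus B\;.
\]
As $C$ is also a summand of $A$, it is zero. This proves Step 3.

\medskip
Finally, let $\be_0\in\Aut L$. By Step 3, $\al=\Psi^{-1}\be_0\Psi$ is a $*$-automorphism of $L$. By \eqref{eq.commutators}, the automorphisms $\theta(\al)|_L$ and $\be_0$ agree on $e_{ij}\ot N$ for all $i\neq j$. So they are equal.
\end{proof}

\section{Borel fields of automorphism groups: a characterization}\label{sec.main}

For a Borel field $M$ of separable von Neumann algebras, the canonical Borel structure on $\Aut M$ is the unique standard one making the projection to $X$ and the action on $M$ Borel. By \cite[Proposition 9.1]{VW24} and its proof, $\Aut M$ is a Borel bundle with Borel group operations.

\begin{theorem}\label{thm.main}
Let $M=(M^x)_{x\in X}$ be a Borel field of separable von Neumann algebras. The following are equivalent.
\begin{enumerate}
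\item With its canonical Borel structure, $\Aut M$ is a Borel field of Polish groups.
\item There is a Borel field of Polish groups $(G_x)_{x\in X}$ such that for each $x\in X$, the topological groups $G_x$ and $\Aut M^x$ are isomorphic.
\item For every Borel field $(N^y)_{y\in Y}$ of separable von Neumann algebras, the set $\{(x,y)\in X\times Y\mid M^x\cong N^y\}$ is Borel.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $H$ be a separable infinite dimensional Hilbert space. By \cite[Proposition 12.6]{VW24}, every Borel field of separable von Neumann algebras is given by a Borel map to the Effros Borel space $\vNalg(H)$. After an infinite amplification, we may assume that all commutants are properly infinite. Every isomorphism between two such algebras is implemented by a unitary. The action of $\cU(H)$ on $\vNalg(H)$ and the commutant map are Borel, see \cite{Eff65,Eff66}.

Put $S_x=\{u\in\cU(H)\mid uM^xu^*=M^x\}$. Then $S=(S_x)_{x\in X}$ is a Borel bundle and $\Ad:S\to\Aut M$ is Borel. On each fiber, $\Ad$ is a continuous surjective homomorphism, hence open, with kernel $\cU((M^x)')$. These kernels have a dense sequence of Borel sections $v_k$, by \cite[Proposition 8.9]{VW24}.

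We claim that 1 holds if and only if $S$ is a Borel field, that is, if and only if $x\mapsto S_x$ is Borel for the Effros Borel structure. Indeed, $\Ad$ maps dense sections of $S$ to dense sections of $\Aut M$. Conversely, given dense Borel sections $\al_n$ of $\Aut M$, apply Lemma \ref{lem.analytic} to the set of all $(x,(u_nv_k(x))_{n,k})$ with $u_n\in S_x$ and $\Ad u_n=\al_n(x)$.

\medskip
1 $\Rightarrow$ 3. Let $s$ be a Borel map that selects a point from each nonempty closed subset of $\cU(H)$. The set
\[
\{(x,y,u)\mid uM^xu^*=N^y\text{ and }s(uS_x)=u\}
\]
is Borel and projects injectively onto $\{(x,y)\mid M^x\cong N^y\}$. So the latter set is Borel.

\medskip
3 $\Rightarrow$ 1. The set of $N\in\vNalg(H)$ with properly infinite commutant is Borel. Indeed, it is defined by the existence of two isometries with orthogonal ranges in $N'$, and its complement by the existence of a normal tracial state on $N'$, so that both are analytic. By 3, applied to the tautological field,
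\[
\Omega=\{(x,N)\in X\times\vNalg(H)\mid N\text{ is unitarily conjugate to }M^x\}
\]
is therefore Borel. The orbit equivalence relation of $\cU(H)$ on $\Omega$ is equality of the first coordinates. By \cite[Theorem 7.1.2]{BK96}, a Borel action of a Polish group on a standard Borel space has a Borel orbit equivalence relation if and only if its stabilizer map is Borel. Evaluating this map at $(x,M^x)$, we get that $x\mapsto S_x$ is Borel.

Single orbits of Borel actions are Borel \cite[Theorem 15.14]{Kec95}. So we have shown in particular that 1 holds when the $M^x$ fall into countably many isomorphism classes.

\medskip
1 $\Rightarrow$ 2 is trivial.

\medskip
2 $\Rightarrow$ 1. We first find Borel sections $h_k$ of $\Aut M$ whose values topologically generate $\Aut_0M^x$ for every $x$. Let $z_n(x)$ be the central projections of Section \ref{sec.rigidity}. By the Amitsur--Levitzki theorem, the standard polynomial of degree $2n$ vanishes on $M_k(\C)$ if and only if $k\leq n$. So $1-z_1(x)-\dots-z_n(x)$ is the supremum of the range projections of its values on $M^x$. It suffices to evaluate the polynomial on a strong$^*$ dense sequence of Borel sections of $\ball M$. Hence each $z_n$, $n\geq1$, is a Borel section.

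Over the set where $z_n(x)\neq0$, the algebras $M^xz_n(x)$ thus form a Borel field with countably many isomorphism classes. So their automorphism groups have a dense sequence of Borel sections. Extend these by the identity to sections of $\Aut M$. Together with the inner automorphisms given by a dense sequence of Borel sections of $\cU(M)$, they form the required family $(h_k)$.

Let $d$ and $d'$ be compatible Borel metrics on $G$ and $\Aut M$. Sending the generators of the free group $\F_\infty$ to a dense sequence of Borel sections of $G$, we obtain Borel sections $(g_s)_{s\in\F_\infty}$ such that each $s\mapsto g_s(x)$ is a homomorphism with dense range. Let $D$ be the set of all $(x,(\al_s)_{s\in\F_\infty})$ satisfying the following conditions.
\begin{itemize}
\item The map $s\mapsto\al_s$ is a homomorphism from $\F_\infty$ to $\Aut M^x$.
\item For every $n$, there is an $m$ such that for all $s\in\F_\infty$,
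\begin{align*}
d(g_s(x),e_x)<1/m\;&\Rightarrow\;d'(\al_s,\id)<1/n\;,\\
d'(\al_s,\id)<1/m\;&\Rightarrow\;d(g_s(x),e_x)<1/n\;.
\end{align*}
\item For all $k$ and $n$, there is an $s\in\F_\infty$ with $d'(\al_s,h_k(x))<1/n$.
\end{itemize}
Then $D$ is Borel. Each $D_x$ is nonempty because $G_x\cong\Aut M^x$.

Take $(\al_s)\in D_x$ and let $K$ be the closure of $\{\al_s\mid s\in\F_\infty\}$. By the first two conditions, $g_s(x)\mapsto\al_s$ is a well defined topological isomorphism between dense subgroups of $G_x$ and $K$. Polish groups are complete in their two-sided uniformity, so it extends to an isomorphism $G_x\cong K$. Thus $K\cong\Aut M^x$. By the third condition, $K$ contains $\Aut_0M^x$. Theorem \ref{thm.rigidity} now says that $K=\Aut M^x$. So every element of $D_x$ is a dense family in $\Aut M^x$, and Lemma \ref{lem.analytic} gives 1.
\end{proof}

\section{Borel fields of factors: counterexamples of types II and III}\label{sec.factors}

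\begin{theorem}\label{thm.factors}
\begin{enumerate}
\item There is a Borel field $(M^x)_{x\in X}$ of full II$_1$ factors such that for every separable factor $P$, no Borel field of Polish groups $(G_x)_{x\in X}$ satisfies $G_x\cong\Aut(M^x\ovt P)$ for all $x\in X$.
\item There is a Borel field $(N^y)_{y\in Y}$ of injective III$_0$ factors such that no Borel field of Polish groups $(G_y)_{y\in Y}$ satisfies $G_y\cong\Aut N^y$ for all $y\in Y$.
\end{enumerate}
\end{theorem}

Varying $P$, we get counterexamples that consist of McDuff II$_1$ factors, of II$_\infty$ factors, or of type III factors with any prescribed flow of weights.

Let $\LO$ be the standard Borel space of linear orders on $\N$. For a nonempty countable linear order $L$, let $\Z^{(L)}$ be the set of finitely supported functions $L\to\Z$, where two functions are compared at the largest point at which they differ. We use two classical facts. For countable ordinals $\al$, the orders $\Z^{(\al)}$ are pairwise nonisomorphic, having different Hausdorff ranks. If $L$ is not well ordered and $\al$ is its largest well ordered initial segment, then $\Z^{(L\setminus\al)}$ is dense without endpoints, so that $\Z^{(L)}$ is the ordered sum of $\Q$ copies of $\Z^{(\al)}$.

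\begin{lemma}\label{lem.orders}
Let $F$ be an equivalence relation on $\LO$ such that each $F$-class is a countable union of isomorphism classes. Then $F$ is not Borel.
\end{lemma}
\begin{proof}
Assume that $F$ is Borel. For $L\in\LO$ and $b\in\N$, we can code $\Z^{(L_{\leq b})}$ by an element of $\LO$ that is a Borel function of $(L,b)$. Let $A$ be the set of $K\in\LO$ for which there exist $L\in\LO$ and a strictly increasing map $j:K\to L$ such that the orders $\Z^{(L_{\leq j(a)})}$, $a\in K$, are pairwise $F$-inequivalent. Then $A$ is analytic.

The orders $\Z^{(\al+1)}$, $\al<\omega_1$, meet uncountably many $F$-classes. So $A$ contains every well order. Conversely, assume that $K$ has a descending sequence $a_1>a_2>\cdots$. For any $L$ and $j$, the initial segments $L_{\leq j(a_1)}$ and $L_{\leq j(a_2)}$ are not well ordered and have the same well ordered part. The corresponding powers of $\Z$ are isomorphic, so that $K\notin A$. Thus $A$ is the set of well orders, which is not analytic.
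\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.factors}]
1. In \cite[Section 5]{ST09}, isomorphism of countable structures is Borel reduced to isomorphism of icc groups having an infinite normal subgroup with the relative property (T). Let $L\mapsto\Gamma_L$ be such a reduction on $\LO$. As shown there, the Bernoulli crossed products $M^L=L^\infty([0,1]^{\Gamma_L})\rtimes\Gamma_L$ form a Borel field. They are full because $\Gamma_L$ is nonamenable, see \cite{VV15}. By \cite[Corollary 0.2]{Pop06}, $M^L$ and $M^{L'}$ are stably isomorphic if and only if they are isomorphic, if and only if $L\cong L'$.

Fix $P$. By \cite[Theorem A]{IM19}, the map $Q\mapsto Q\ovt P$ is countable-to-one on the stable isomorphism classes of separable full factors. So Lemma \ref{lem.orders} applies to the relation $M^L\ovt P\cong M^{L'}\ovt P$, which is therefore not Borel. The Borel field $(M^L\ovt P)_{L\in\LO}$ thus fails condition 3 of Theorem \ref{thm.main}, and hence condition 2.

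2. By \cite[Section 4]{ST09}, conjugacy of ergodic probability measure preserving transformations is Borel reducible to isomorphism of injective III$_0$ factors. By \cite{FRW11}, this conjugacy relation is not Borel. Again apply Theorem \ref{thm.main}.
\end{proof}

\section{Borel fields of bounded operators and the approximation property}\label{sec.banach}

Unit balls of operators carry the strong topology. We call a separable Banach space $V$ \emph{tame} if $(\ball B(V,W_x))_{x\in X}$ is a Borel field for every Borel field $W$ of separable Banach spaces. By \cite[Proposition 7.1]{VW24}, the metric approximation property implies tameness.

A \emph{tree} is a nonempty set of finite sequences in a countable alphabet that is closed under initial segments. We write $s\preceq t$ if $s$ is an initial segment of $t$. A tree is \emph{well founded} if it has no infinite branch. Coding trees by Banach spaces is a standard way to prove that a set is not Borel, see e.g.\ \cite{Bos02}. We use the following variant.

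\begin{definition}
Let $T$ be a tree and let $(E_s)_{s\in T}$ be finite dimensional Banach spaces, with compatible isometric inclusions $E_s\subset E_t$ for $s\preceq t$. Their \emph{amalgam} $Z$ is the quotient of the $\ell^1$-sum of the $E_s$ by the closed linear span of the differences between a vector of $E_s$ and its copy in $E_t$, $s\preceq t$. We call $Z$ a \emph{well founded amalgam} if $T$ is well founded.
\end{definition}

Operators $Z\to W$ correspond to bounded compatible families of operators $E_s\to W$, and the operator norm is the supremum of their norms. Applying the Hahn--Banach theorem along the tree, we see that the canonical maps $j_s:E_s\to Z$ are isometric. Write $Z_s$ for the amalgam of $(E_t)_{t\succeq s}$. The description of operators gives
\begin{equation}\label{eq.sum}
Z_s/E_s=\Bigl(\bigoplus_{t\text{ child of }s}Z_t/E_s\Bigr)_{\ell^1}\;.
\end{equation}

\begin{theorem}\label{thm.tame}
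Let $V$ be a separable Banach space.
\begin{enumerate}
\item $V$ is tame if and only if there are a well founded amalgam $Z$ and contractions $a_n:V\to Z$ and $q:Z\to V$ such that $qa_n\to\id$ strongly.
\item If $V$ is tame, then $V$ has the approximation property.
\item If $V$ has no complemented subspace isomorphic to $\ell^1$, then $V$ is tame if and only if $V$ has the metric approximation property.
\end{enumerate}
\end{theorem}

For reflexive spaces, the two approximation properties coincide by Grothendieck's theorem, so both are equivalent to tameness. For $1<p<2$, the space $\ell^p$ has a closed subspace $V$ without the approximation property \cite{Sza78}. For this $V$, there is thus a Borel field $W$ such that $\ball B(V,W)$ is not a Borel field.

\begin{lemma}\label{lem.amalgam}
Let $Z$ be a well founded amalgam.
\begin{enumerate}
\item $Z$ is tame.
\item $Z$ has the approximation property.
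\item If $V$ has no complemented copy of $\ell^1$, every operator $V\to Z$ is a norm limit of finite rank operators.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Fix a Borel field $W$. For finite dimensional $E$, the family $B(E,W)\cong W^{\dim E}$ is a Borel field of separable Banach spaces. For $A\in B(E_s,W_x)$, let $N_s(A)$ be the infimum of the norms of the extensions of $A$ to $Z_s$. Since $E_s$ is complemented in $Z_s$, this is an equivalent norm on $B(E_s,W_x)$. Choosing a projection $P_t:E_t\to E_s$ for each child $t$ of $s$, we have
\[
N_s(A)=\max\Bigl\{\|A\|\;,\;\sup_{t\text{ child of }s}\;\inf_{B\in B(E_t,W_x)}N_t\bigl(AP_t+B(1-P_t)\bigr)\Bigr\}\;.
\]
The infimum can be taken over a dense sequence of Borel sections. By well founded induction, every $N_s$ is a Borel function on $B(E_s,W)$.

For a finite subtree $F\subset T$, put $Z^F=\sum_{s\in F}j_s(E_s)$. An operator $A:Z^F\to W_x$ has an extension to $Z$ of norm less than $1$ if and only if $N_s(Aj_s)<1$ for all $s\in F$. Necessity is clear. For sufficiency, choose extensions $S_s:Z_s\to W_x$ of $Aj_s$ with norm less than $1$. On $E_t$, use $S_s$, where $s$ is the longest initial segment of $t$ in $F$. This is a compatible family. So the extendable operators form a Borel set $U^F\subset B(Z^F,W)$ with open fibers.

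Take a dense sequence $(v_i)$ in $\ball Z$ such that $v_1,\dots,v_m\in Z^{F_m}$ for finite subtrees $F_m$. The map $S\mapsto(Sv_i)_i$ identifies $\ball B(Z,W)$ with a Borel set with closed fibers in the Borel field $((\ball W_x)^\N)_{x\in X}$, equipped with the metric $\sum_i2^{-i}\|w_i-w'_i\|$. The distance from a Borel section $(w_i(x))_i$ to this set is
\[
\lim_{m\to\infty}\;\inf\Bigl\{\sum_{i\leq m}2^{-i}\|Av_i-w_i(x)\|\Bigm|A\in U^{F_m}_x\Bigr\}\;.
\]
Since $U^{F_m}_x$ is open, the infimum can be restricted to those values of a dense sequence of Borel sections of $B(Z^{F_m},W)$ that lie in $U^{F_m}_x$. So the distance is Borel, and \cite[Proposition 3.1]{VW24} applies.

2 and 3. The space $Z_s$ is isomorphic to $E_s\oplus Z_s/E_s$, and $Z_t/E_s$ is isomorphic to a complemented subspace of $Z_t$. By \eqref{eq.sum} and induction, it suffices that both properties hold in finite dimensions and pass to isomorphic spaces, complemented subspaces and countable $\ell^1$-sums. Only the case of $\ell^1$-sums in 3 needs an argument.

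Let $S$ be an operator from $V$ to an $\ell^1$-sum and let $P_n$ be the projection onto the first $n$ summands. It is enough to prove that $\|S-P_nS\|\to0$. If not, there are $\eps>0$ and norm one functionals $f_k$, supported on disjoint finite sets of summands, with $\|S^*f_k\|\geq\eps$. Also $\sum_k|f_k(Sv)|\leq\|Sv\|$ for all $v$. So the series $\sum_kS^*f_k$ is weakly unconditionally Cauchy and does not converge. By the theorems of Bessaga and Pe\l czy\'nski \cite[2.e.4 and 2.e.8]{LT77}, $V^*$ contains $c_0$ and $V$ contains a complemented copy of $\ell^1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.tame}]
1. Assume that $Z$, $a_n$ and $q$ exist and let $W$ be a Borel field. By Lemma \ref{lem.amalgam}, take dense Borel sections $S_k$ of $\ball B(Z,W)$. Every contraction $S:V\to W_x$ is the strong limit of $(Sq)a_n$. So the sections $x\mapsto S_k(x)a_n$ are dense in $\ball B(V,W)$.

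Conversely, let $V$ be tame. Choose finite dimensional subspaces $E_0\subset E_1\subset\cdots$ with dense union in $V$. For each tree $T\subset\N^{<\N}$, let $W_T$ be the amalgam of $(E_{|s|})_{s\in T}$, and let $q_T:W_T\to V$ be the contraction given by the inclusions.

We can write $W_T=L/L_T$, where $L$ is the $\ell^1$-sum of the $E_{|s|}$ over all $s\in\N^{<\N}$, and $L_T$ is the closed linear span of the summands indexed by $s\notin T$ and of the defining relations of $W_T$. The subspaces $L_T$ have an evident total sequence of Borel sections, so $(T,\xi)\mapsto d(\xi,L_T)$ is Borel. By \cite[Corollary 6.4 and Lemma 2.6]{VW24}, $W=(W_T)$ is a Borel field over the space of trees and $(q_T)$ is a Borel map.

Since $\ball B(V,W)$ has a dense sequence of Borel sections, the set
\[
\{T\mid\id_V\text{ belongs to the strong closure of }q_T\circ\ball B(V,W_T)\}
\]
is Borel. It contains every ill founded tree, because an infinite branch defines a contraction $a:V\to W_T$ with $q_Ta=\id$. The set of ill founded trees is not Borel. So our set also contains a well founded tree $T$, and we take $Z=W_T$.

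2. Take $Z$, $a_n$ and $q$ as in 1. Then $qa_n\to\id$ uniformly on compact sets. By Lemma \ref{lem.amalgam}, each $qa_n$ can be approximated uniformly on compact sets by finite rank operators.

3. If $V$ is tame, Lemma \ref{lem.amalgam} shows that each $qa_n$ is a norm limit of finite rank contractions. So $V$ has the metric approximation property. The converse is \cite[Proposition 7.1]{VW24}.
\end{proof}

\begin{remark}
Tameness lies strictly between the two approximation properties. By \cite{FJ73}, there is a space with separable dual that has the approximation property but not the metric one. By point 3, it is not tame.

In the other direction, let $V$ fail the metric approximation property. Choose $E_0\subset E_1\subset\cdots\subset V$ as above and $\eps>0$ such that no finite rank contraction $R$ on $V$ satisfies $\|(R-\id)|_{E_0}\|<\eps$. The amalgam $Z$ with root $E_0$ and leaves $E_k$, $k\geq1$, is tame. If it had the metric approximation property, there would be a finite rank contraction $R:Z\to V$ with $\|Rj_0-\id|_{E_0}\|<\eps$. A pointwise ultrafilter limit of the maps $Rj_k$ would then contradict the choice of $E_0$. So the hypothesis in point 3 cannot be omitted.
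\end{remark}

We finally give a counterexample with constant target. It uses a continuum of variants of one space without the approximation property, an idea that also appears in \cite{JS76}.

\begin{proposition}
There are a separable Banach space $W$ and a Borel field $(V_x)_{x\in2^\N}$ of separable Banach spaces such that $(\ball B(V_x,W))_{x\in2^\N}$ is not a Borel field.
\end{proposition}
\begin{proof}
Szankowski's construction for $1<p<2$ (see \cite{Sza78}, or the proof of \cite[Theorem 1.g.4]{LT79}) gives a Banach space $Y$, disjoint nonempty finite sets $(I_n)_{n\geq1}$, a biorthogonal system $(y_i,y_i^*)$ indexed by their union, and a summable sequence $c_n>0$, with the following properties. The $y_i$ are total and weakly null, and $\|y_i^*\|\leq1$. Moreover, writing $Y_n=\lspan\{y_i\mid i\in I_n\}$, every linear map $R:\sum_nY_n\to Y$ satisfies
\begin{equation}\label{eq.trace}
|\be_{n+1}(R)-\be_n(R)|\leq c_n\,\|R|_{Y_n+Y_{n+1}}\|\;,\quad\text{where}\quad\be_n(R)=\frac1{|I_n|}\sum_{i\in I_n}y_i^*(Ry_i)\;.
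\end{equation}

Choose an injective map $\nu:2^{<\N}\to\N$ with $\nu(s)>|s|$. For $x\in2^\N$, put $N_x=\{\nu(s)\mid s\preceq x\}$. Let $V_x$ be the completion of $\sum_nY_n$ for the norm
\[
\|v\|_x=\|v\|+\sum_{n\notin N_x}\max_{i\in I_n}|y_i^*(v)|\;.
\]
These spaces form a Borel field, with canonical contractions $\iota_x:V_x\to Y$. On $E_n=Y_1+\dots+Y_n$, the norm $\|\cdot\|_x$ depends only on the initial segment $s$ of $x$ of length $n$, and we denote it by $\|\cdot\|_s$.

Choose a tree $T$ on $\{0,1\}\times\N$ such that the set $A$ of first coordinates of its infinite branches is not Borel. Let $W$ be the amalgam of the spaces $(E_{|s|},\|\cdot\|_s)$, $(s,t)\in T$, with its canonical contraction $q:W\to Y$. It suffices to prove that
\[
x\in A\quad\Longleftrightarrow\quad\iota_x\text{ belongs to the strong closure of }q\circ\ball B(V_x,W)\;,
\]
since a dense sequence of Borel sections would make the right hand side a Borel condition. If $x\in A$, a branch above $x$ gives a contraction $S$ with $qS=\iota_x$.

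Assume that $x\notin A$ and that the right hand side holds. Choose $m$ with $3\sum_{n\geq m}c_n<1/4$, and a contraction $S:V_x\to W$ with $|\be_m(qS)|>3/4$. On $Y_n+Y_{n+1}$, we have $\|v\|_x\leq3\|v\|$. So \eqref{eq.trace} gives, for every $n\geq m$, an $i_n\in I_n$ with $|y_{i_n}^*(qSy_{i_n})|>1/2$. Put $N=\{n\in N_x\mid n\geq m\}$ and define
\[
R:W\to\ell^\infty(N):Rw=(y_{i_n}^*(qw))_{n\in N}\;.
\]
The sequence $(y_{i_n})_{n\in N}$ is weakly null in $V_x$, because $\|\cdot\|_x=\|\cdot\|$ on its span. Since $\|RSy_{i_n}\|>1/2$, the operator $R$ is not completely continuous: it does not send all weakly null sequences to norm null sequences.

For a node $r=(s,t)\in T$, let $W_r$ be the amalgam above $r$, and let $R_r$ be the composition of $W_r\to W$ with $R$. We reach a contradiction by showing that every $R_r$ is completely continuous.

If $s\not\preceq x$, then $|N_x\cap N_{x'}|\leq|s|$ for all $x'\in2^\N$ extending $s$. Hence $\sum_{n\in N}|y_{i_n}^*(v)|\leq(|s|+1)\|v\|_{x'}$. So $R_r$ factors through $\ell^1(N)$ and is completely continuous by Schur's theorem.

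The remaining nodes form a well founded tree, because $x\notin A$. We may thus assume by induction that $R_{r'}$ is completely continuous for all children $r'$ of $r$. After subtracting a finite rank operator, $R_r$ vanishes on the root space of $W_r$. By \eqref{eq.sum}, it then induces an operator on an $\ell^1$-sum that is completely continuous on each summand. Weakly null sequences in an $\ell^1$-sum have uniformly small tails, by the usual gliding hump argument. So $R_r$ is completely continuous.
\end{proof}

\end{document}
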